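# Swap Matching in the Time of a Boolean Convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pattern of length $m$ swap matches a substring of a text of length $n$ if disjoint exchanges of adjacent symbols turn one into the other. We show that finding all such matches is equivalent to Boolean convolution under deterministic linear time reductions. This gives an $O(n\lg m)$ time algorithm for every alphabet, even if symbols can only be tested for equality. The best previous bound, $O(n\lg m\lg\sigma)$ for an alphabet of size $\sigma$, dates from 2001 and requires encoding the symbols as integers.

## 1 Introduction & Related Work

Exchanging two neighbouring symbols is one of the basic edit operations on strings. The *swap matching* problem asks for all places in a text of length $n$ at which a pattern of length $m$ occurs after some disjoint exchanges. Muthukrishnan posed it as an open problem in 1995 [15]. The first subquadratic solution, due to Amir et al. [2], takes $O(nm^{1/3}\lg m\lg\sigma)$ time, where $\sigma$ is the minimum of $m$ and the alphabet size. In 2001, Amir, Cole, Hariharan, Lewenstein and Porat [4] achieved $O(n\lg m\lg\sigma)$ time by a reduction to overlap matching. Later algorithms are fast for short patterns or on average (e.g. [6, 7, 10]), but to our knowledge the worst case bound has not been improved. For large alphabets it is $O(n\lg^2m)$. Moreover, the convolution-based algorithms first encode the symbols as integers. If only equality tests are available, this costs $O(n\sigma)$ time, which can be as much as trying every shift.

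On the other hand, swap matching is at least as hard as Boolean convolution, already for binary strings. This was claimed in [2], and a suitable encoding appears in [9]. It has remained open whether swap matching is harder than convolution, and whether its complexity has to grow with the alphabet.

### 1.1 Our Contributions

We answer both questions in the negative. We reduce swap matching deterministically, in $O(n)$ time, to Boolean convolutions of total length $O(n)$. The reduction accesses the symbols only through equality tests. With the fast Fourier transform it yields $O(n\lg m)$ time. Any further asymptotic improvement for either problem is also an improvement for the other.

Each convolution has length at most $f$, the largest number of times that one symbol appears in the pattern. The running time is therefore $O(n\lg 2f)$, which is linear if $f$ is bounded. We can count the swaps of every match within the same bound, improving the $O(n\lg m\lg\sigma)$ time of [5].

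We use several known ideas. Treating each symbol separately, and pairing its occurrences in order, is due to Amir et al. [1], who compute rearrangement distances this way. The resulting numerical problem is a case of transposition invariant $\delta$-matching [14], and *integer* convolutions are a known tool for $\delta$-matching [8]. Eliminating candidates by duels goes back to Vishkin [17], and sweeping the surviving candidates over the text to Amir, Benson and Farach [3]. The new ingredients are a linear time correction of a modular filter, which makes Boolean convolutions sufficient, and a linear time renaming of unordered alphabets that preserves all swap matches.

We first express swap matching in terms of position sequences (Section 3). We then solve it for integer alphabets (Section 4) and remove the assumption on the alphabet (Section 5). Section 6 combines the parts and states the theorems.

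## 2 Preliminaries

We write $\lg$ for the binary logarithm. Intervals such as $[i,j]$ and $[i,j)$ contain integers only, and strings are indexed from $0$. The pattern is $P[0..m)$ and the text is $T[0..n)$, where $1\le m\le n$. We work on a word RAM with words of $\Omega(\lg n)$ bits. The alphabet is *general and unordered*: the only operation on symbols is a constant time equality test.

### 2.1 Swap Matching & Boolean Convolution

**Definition 2.1 (Occurrence).** A shift $s\in[0,n-m]$ is an *occurrence* if there is a permutation $\pi$ of $[0,m)$ with
$$|\pi(i)-i|\le1\quad\text{and}\quad P[i]=T[s+\pi(i)]\qquad\text{for all } i.$$
We call $\pi$ an *alignment* for $s$. The swap matching problem is to report all occurrences.

Such a permutation either fixes $0$ or exchanges $0$ and $1$. By induction, it is a product of disjoint transpositions of adjacent positions, called *swaps*. An alignment is *reduced* if it never swaps two equal symbols. Omitting such swaps makes any alignment reduced, so Definition 2.1 agrees with the usual one.

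A single shift can be tested in $O(m)$ time by dynamic programming over prefixes, since the alignment of a prefix ends in either a fixed position or a swap.

The *Boolean convolution* of $A,B\in\{0,1\}^k$ has the entries $\bigvee_{i+j=t}A[i]\wedge B[j]$, and we call $k$ its length. We use it in the following form.

**Definition 2.2 (Correlation).** For $A\in\{0,1\}^k$ and $B\in\{0,1\}^\ell$ with $k\le\ell$, let
$$(A\otimes B)[c]=\bigvee_{j\in[0,k)}A[j]\wedge B[c+j]\qquad\text{for } c\in[0,\ell-k].$$

Reversing $A$ and cutting $B$ into blocks of length $k$ reduces a correlation, in $O(\ell)$ time, to $\lceil\ell/k\rceil$ convolutions of length $k$. Conversely, a convolution of length $k$ is a correlation with $\ell=3k-2$: reverse one vector and pad the other with $k-1$ zeros on each side.

A convolution of two 0/1 vectors of length $k$, Boolean or over the integers, takes $O(k\lg 2k)$ deterministic time by fast multiplication [11], [12, Section 4.3.3]. The only other external result that our reductions need is that exact pattern matching takes linear time [13].

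## 3 Position Sequences

For a symbol $a$ of $P$, let $X_a$ and $Y_a$ be the increasing sequences of the positions of $a$ in $P$ and in $T$. At an occurrence, $X_a$ is almost a translate of a contiguous part of $Y_a$.

**Definition 3.1 (Fit).** Let $X[0..k)$ and $Y[0..\ell)$ be integer sequences. The *errors* of a pair $(c,s)$, with *offset* $c\in[0,\ell-k]$ and $s\in\mathbb Z$, are
$$E_j=Y[c+j]-X[j]-s\qquad\text{for } j\in[0,k).$$
The pair is a *fit* if $|E_j|\le1$ for all $j$.

For example, $P=\mathtt{abcab}$ occurs in $T=\mathtt{cbacbab}$ at shift $1$. We have $X_{\mathtt b}=(1,4)$ and $Y_{\mathtt b}=(1,4,6)$, and $(0,1)$ is a fit with errors $-1,-1$.

Say that $a$ *accepts* $s$ if $X_a$ and $Y_a$ have a fit $(c,s)$ such that all entries of $Y_a[c..c+|X_a|)$ lie in $[s,s+m)$.

**Lemma 3.2.** *A shift $s\in[0,n-m]$ is an occurrence iff every symbol of $P$ accepts it. In this case the reduced alignment is unique, and it maps the $j$-th $a$ of $P$ to the $j$-th $a$ of $T[s..s+m)$.*

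*Proof.* Let $\pi$ be a reduced alignment for $s$. It reverses the order of two positions only if it swaps them, so it is increasing on $X_a$. Hence $i\mapsto s+\pi(i)$ maps $X_a$, in order, onto the positions of $a$ in $T[s..s+m)$. These form a contiguous part of $Y_a$. Thus $a$ accepts $s$, and $\pi$ is uniquely determined.

Conversely, suppose that every symbol $a$ accepts $s$ with some offset $c_a$. Define $\pi(X_a[j])=Y_a[c_a+j]-s$. This map takes values in $[0,m)$. It is injective because each $Y_a$ is increasing and different symbols occupy different text positions. It preserves symbols and moves each position by at most one, so it is an alignment. ∎

### 3.1 Encoding a Correlation

The lemma gives a short proof of the known hardness result. The encoding is that of Clifford et al. [9], with shorter blocks.

**Lemma 3.3.** *Obtain $P$ from $A$ by the substitution $0\mapsto\mathtt{010}$, $1\mapsto\mathtt{100}$. Obtain $T$ from $B$ by the substitution $0\mapsto\mathtt{010}$, $1\mapsto\mathtt{001}$. Then $3c$ is an occurrence iff $(A\otimes B)[c]=0$.*

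*Proof.* If $(A\otimes B)[c]=0$, then any two aligned blocks are equal or differ by one swap. Conversely, let $3c$ be an occurrence. Every block contains exactly one $\mathtt1$, so by Lemma 3.2 the reduced alignment maps $3j+1-A[j]$ to $3j+1+B[c+j]$. Therefore $A[j]+B[c+j]\le1$ for all $j$. ∎

## 4 Matching over Integer Alphabets

In this section we compute all fits of $X[0..k)$ and $Y[0..\ell)$, where $1\le k\le\ell$ and the entries are word-sized integers. A constant number of correlations can only examine a constant number of bits of each entry. We therefore first solve the problem modulo $9$, and then remove the false positives in linear time.

**Definition 4.1 (Plausible Pair).** A pair $(c,s)$ is *plausible* if $|E_0|\le1$ and every error is congruent to $-1$, $0$ or $1$ modulo $9$.

Every fit is plausible, and each offset belongs to at most three plausible pairs.

### 4.1 Finding the Plausible Pairs

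For $u,r\in[0,9)$, define two bit vectors:

- $A_u[j]=1$ iff $X[j]\equiv u\pmod 9$.
- $B_{u,r}[i]=1$ iff $Y[i]-u-r$ is not congruent to $-1$, $0$ or $1$ modulo $9$.

A pair $(c,s)$ with $|E_0|\le1$ and $s\equiv r\pmod 9$ is plausible iff $(A_u\otimes B_{u,r})[c]=0$ for all $u$. Hence $81$ correlations and $O(\ell)$ further time suffice to list all plausible pairs.

### 4.2 Removing the False Positives

Call an offset plausible if it belongs to a plausible pair. If any two plausible offsets differ by at least $k$, there are at most $\ell/k$ of them. We then check every plausible pair directly, in $O(\ell)$ total time.

Otherwise, let $p<k$ be the smallest difference between two plausible offsets. Fix plausible pairs $(c_1,s_1)$ and $(c_1+p,\,s_1+g)$. They force $X$ to be almost periodic modulo $9$, which lets us round its differences without ambiguity. Let $\langle z\rangle=\lfloor(z+4)/9\rfloor$ be the integer nearest to $z/9$, and define
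$$X'[j]=\langle X[j+p]-X[j]-g\rangle\quad\text{for } j\in[0,k-p),$$
$$Y'[i]=\langle Y[i+p]-Y[i]-g\rangle\quad\text{for } i\in[0,\ell-p).$$

**Lemma 4.2.** *A plausible pair $(c,s)$ is a fit iff $|E_j|\le1$ for all $j<p$ and $X'=Y'[c..c+k-p)$.*

The second condition is exact pattern matching, so we evaluate it for all offsets in $O(\ell)$ time. The first condition costs $O(p)$ time per pair. By the choice of $p$ there are only $O(\ell/p)$ plausible pairs, so this also takes $O(\ell)$ time in total.

**Proving the Lemma.** Let $E^{(1)}$ and $E^{(2)}$ be the errors of the two fixed pairs, and let $j\in[0,k-p)$. The entry $Y[c_1+p+j]$ is compared with $X[j+p]$ by the first pair and with $X[j]$ by the second. Thus
$$X[j+p]-X[j]-g=E^{(2)}_j-E^{(1)}_{j+p}.$$
Both pairs are plausible, so the right side is within distance $2$ of a multiple of $9$. Hence
$$X[j+p]-X[j]-g=9X'[j]+r_j\qquad\text{with } |r_j|\le2.$$
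Now take any plausible pair $(c,s)$ and write its errors as $E_j=9w_j+e_j$ with $|e_j|\le1$. The pair is a fit iff all $w_j$ are zero. For $j\in[0,k-p)$ we have
$$
\begin{aligned}
Y[c+j+p]-Y[c+j]-g&=X[j+p]-X[j]-g+E_{j+p}-E_j\\
&=9\,(X'[j]+w_{j+p}-w_j)+(r_j+e_{j+p}-e_j).
\end{aligned}
$$
The last bracket has absolute value at most $4$, so rounding gives
$$Y'[c+j]=X'[j]+w_{j+p}-w_j.$$
The second condition of the lemma therefore says that $w_{j+p}=w_j$ for all $j\in[0,k-p)$. The first says that $w_0=\dots=w_{p-1}=0$. Together they are equivalent to all $w_j$ being zero. ∎

### 4.3 Combining the Symbols

**Lemma 4.3.** *Let $P$ and $T$ be strings over $[0,O(n))$, and let no symbol appear more than $f$ times in $P$. Swap matching reduces in $O(n)$ time to Boolean convolutions of total length $O(n)$, each of length at most $f$.*

*Proof.* We obtain all $X_a$ and $Y_a$ by bucket sorting. If some $Y_a$ is shorter than $X_a$, there is no occurrence. Otherwise we compute the fits of each symbol $a$ as above. This takes $O(|Y_a|)$ time plus convolutions of length $|X_a|\le f$ and total length $O(|Y_a|)$.

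For each fit $(c,s)$, the first and last entry of $Y_a[c..c+|X_a|)$ tell us whether it makes $a$ accept $s$. For each shift we count the symbols that accept it, storing the last such symbol to avoid counting it twice. Lemma 3.2 then identifies the occurrences. The bounds follow from $\sum_a|Y_a|\le n$. ∎

## 5 Achieving Alphabet Independence

With equality tests alone, grouping equal symbols may take quadratic time. However, we only need to recognize those equalities that are used by some occurrence. We now show how to do so in linear time, before the occurrences are known.

We split the shifts into intervals of at most $\lfloor m/4\rfloor+1$ consecutive values, and each interval into its residue classes modulo $8$. For each class we cut out the part of the text covered by its interval. This produces $O(n/m)$ *instances*. An instance consists of $P$, a text $T$ of length at most $5m/4$, and a set $C\subseteq[0,m/4]$ of *candidate* shifts, any two of which differ by at least $8$.

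For the rest of this section we fix an instance, and "occurrence" means an occurrence that belongs to the initial set $C$. Positions of $P$ and positions of $T$ are regarded as different objects. Let $\pi_s$ be the reduced alignment of an occurrence $s$. We call position $i$ of $P$ and position $s+\pi_s(i)$ of $T$ *partners* under $s$.

**Definition 5.1 (Naming).** A *naming* assigns a name from $[0,O(m))$ to every position of $P$ and $T$ such that:

1. Positions with the same name carry the same symbol.
2. Partners under any occurrence have the same name.

If we replace symbols by names, the first condition prevents new occurrences and the second preserves the existing ones. The first condition also ensures that $f$ does not increase.

**Lemma 5.2.** *In $O(m)$ time, we can either find all occurrences of an instance or compute a naming.*

The algorithm deletes candidates from $C$, but never deletes an occurrence. As soon as $|C|\le1$, it tests the remaining candidate directly and stops. So we assume $|C|\ge2$ throughout. We let $d$ be the smallest difference between two current candidates, and we keep a pair $s_0,s_0+d\in C$. The value $d$ never decreases, and $8\le d\le m/4$.

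### 5.1 Refuting Candidates

We write $x\pm r$ for the existing positions in $[x-r,x+r]$, and $S[x\pm r]$ for the set of symbols of a string $S$ at these positions. Every occurrence $t$ satisfies
$$P[i]\in T[t+i\pm1]\ \text{ for } i\in[0,m),\qquad T[j]\in P[j-t\pm1]\ \text{ for } j\in[t,t+m).$$
A violation of either condition *refutes* $t$. The following duels show that whenever a symbol fails to repeat at distance about $d$, we can refute a candidate.

**Lemma 5.3.** *In each of the following situations we can refute a candidate in constant time.*

*(a) We know $i\in[d+1,m)$ with $P[i]\notin P[i-d\pm2]$.*

*(b) We know $t\in C$ and $j\in[t+d+2,\,t+m)$ with $T[j]\notin T[j-d\pm4]$.*

*Proof.* (a) If $P[i]\notin T[s_0+i\pm1]$, then $s_0$ is refuted. Otherwise choose $j\in s_0+i\pm1$ with $T[j]=P[i]$. We have $j\in[s_0+d,\,s_0+d+m)$. The positions $j-(s_0+d)\pm1$ are contained in $i-d\pm2$, so none of them carries $T[j]$ in $P$. This refutes $s_0+d$.

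(b) If $T[j]\notin P[j-t\pm1]$, then $t$ is refuted. Otherwise choose $i\in j-t\pm1$ with $P[i]=T[j]$, and note that $i\ge d+1$. If $P[i]\notin P[i-d\pm2]$, apply (a). Otherwise choose $i'\in i-d\pm2$ with $P[i']=T[j]$. The positions $t+i'\pm1$ are contained in $j-d\pm4$, so none of them carries $P[i']$ in $T$. This refutes $t$. ∎

### 5.2 Forming Classes

The first phase partitions the positions into *classes*, each of which carries a single symbol. Different classes may carry the same symbol. The aim is that the number of classes times the number of remaining candidates is $O(m)$.

**Step 1: Scan the pattern.** We process $i=0,\dots,m-1$, always using the current value of $d$.

- If $i\le d$, position $i$ starts a new class and becomes its representative.
- Otherwise, if a position in $i-d\pm2$ carries $P[i]$, then $i$ joins the class of that position. The position has already been processed because $d\ge8$.
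- Otherwise we delete a candidate by Lemma 5.3(a), update $d$, and process $i$ again.

Let $q$ be the value of $d$ at the end of this step. There are at most $q+1$ classes. From now on,
$$|C|\le\frac{m}{4q}+1\le\frac{m}{2q}.\tag{1}$$

**Step 2: Scan the text.** We process the positions $j$ of $T$ in order. If $j\notin[\min C,\max C+m)$, then $j$ has no partner under any occurrence, and we give it a name of its own.

Otherwise $j\in[t,t+m)$ for some $t\in\{\min C,\max C\}$. If a position in $j-t\pm1$ of $P$ carries $T[j]$, then $j$ joins its class. If not, we delete the refuted candidate $t$ and process $j$ again. This step creates no new classes.

**Time Complexity.** Each iteration either finishes a position or deletes a candidate, so there are $O(m)$ iterations. To maintain $d$, we store $C$ in a sorted doubly linked list and put each pair of neighbouring candidates into a bucket indexed by its difference. A deletion removes at most two pairs and creates at most one, whose difference exceeds $d$. The pointer to the first non-empty bucket therefore only moves forward, and the phase takes $O(m)$ time.

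### 5.3 Naming by Graph Search

If $q^2\le m$, we compare all pairs of representatives in $O(m)$ time and give classes the same name iff they carry the same symbol. This is a naming. In the remainder we assume $q^2>m$.

We assign names in rounds and maintain the following invariant: positions with the same name carry the same symbol, and partners under any occurrence are either both unnamed or have the same name.

Call a set of unnamed positions *closed* if its members carry one symbol and it contains both or neither of any two partners. Giving a closed set a fresh name preserves the invariant. In particular, the set of all unnamed positions with a given symbol is closed.

Let $\hat P$ and $\hat T$ be the strings in which each named position carries its name, regarded as a new symbol. Equality tests on them take constant time. By the invariant, every occurrence is also an occurrence of $\hat P$ in $\hat T$. We may thus delete any candidate that is refuted in these strings, and Lemma 5.3 applies to them unchanged.

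A round picks an unnamed position of $P$, with symbol $a$, and searches its connected component in an implicit graph $G$. The vertices of $G$ are the unnamed positions of $P$ and $T$ that carry $a$. There are two kinds of edges:

- A *period edge* joins vertices $x<y$ of the same string if $|y-x-d|\le6$.
- An *anchor edge* joins a vertex $i<d+5$ of $P$ and a vertex $j$ of $T$ if $j\in t+i\pm1$ for some $t\in C$.

The search performs the following checks on the vertices that it visits.

1. For a vertex $i<d+5$ of $P$ and each $t\in C$, there must be a vertex of $T$ in $t+i\pm1$.
2. For a vertex $i\ge d+5$ of $P$, there must be a vertex of $P$ in $i-d\pm2$.
3. For a vertex $j$ of $T$ with $j\in[t+d+2,\,t+m)$ for some $t\in\{\min C,\max C\}$, there must be a vertex of $T$ in $j-d\pm4$.

**Lemma 5.4.** *A connected component of $G$ in which all checks succeed is closed.*

If the search finishes without a failed check, we give the component a fresh name. Otherwise it stops at the first failure, and we call the round *failed*. A failure of the first check directly refutes $t$ in $\hat P,\hat T$. A failure of the second or third check refutes a candidate by Lemma 5.3(a) or (b). We delete that candidate and give one fresh name to *all* vertices of $G$. To find them, we compare $a$ with the original symbol of each representative and scan the classes that carry $a$.

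Once all positions of $P$ are named, the invariant shows that the unnamed positions of $T$ have no partners. Giving each a name of its own completes the naming. At most $m+|T|$ names are used.

**Time Complexity.** We store each candidate $t$ at index $\lfloor t/d\rfloor$ of a table. Distinct candidates receive distinct indices.

The period edges of a vertex are found in constant time, and so are the outcomes of the second and third check. An anchor edge at a vertex $j$ of $T$ requires $t\in[j-d-5,\,j+1]$. This interval contains $d+7\le2d$ integers and thus at most two candidates, which the table provides in constant time. In particular, at most six pairs $(t,i)$ give an anchor edge at $j$.

At a vertex $i<d+5$ of $P$ we iterate over all of $C$. Each iteration either fails the first check, which ends the search, or finds an anchor edge. We charge the iteration to the endpoint of this edge in $T$, which we regard as discovered. Each vertex is charged at most six times. A search therefore takes time linear in the number of vertices that it discovers. All of them are named in the same round, whether or not it fails. Hence all searches together take $O(m)$ time.

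A failed round additionally spends $O(q)$ time on the representatives. It recomputes $d$, $s_0$ and the table in $O(m/q)\subseteq O(q)$ time, which also bounds their initial construction. Each failed round deletes a candidate, so by (1) these costs sum to $O(m)$. Finally, each class is scanned at most once, since no unnamed position carries its symbol afterwards. The second phase thus takes $O(m)$ time.

**Proving the Lemma.** Let $K$ be a component in which all checks succeed, and let $s$ be an occurrence. Then $s\in C$. We show by induction on $i$ that position $i$ of $P$ lies in $K$ iff its partner $j=s+\pi_s(i)$ does. By the invariant, a position is a vertex of $G$ iff its partner is. We may therefore assume that both $i$ and $j$ are vertices.

If $i<d+5$, they are joined by an anchor edge and the claim holds. So let $i\ge d+5$.

*Suppose that $i\in K$.* The second check gives a vertex $i'\in i-d\pm2$ of $P$. We have $i'<i$, and a period edge shows $i'\in K$. By induction its partner $j'=s+\pi_s(i')$ lies in $K$. Since $\pi_s$ moves each position by at most one, $|j-j'-d|\le4$. Thus a period edge joins $j'$ and $j$, and $j\in K$.

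*Suppose that $j\in K$.* We have $s+d+4\le j<s+m$. We first verify that the third check applies to $j$. If $j<\min C+m$, it applies with $t=\min C$. Otherwise
$$\max C+d+2\;\le\;\max C+\tfrac{3m}{4}\;\le\;\min C+m\;\le\;j\;<\;\max C+m,$$
so it applies with $t=\max C$.

The check gives a vertex $j'\in j-d\pm4$ of $T$, and a period edge shows $j'\in K$. Since $s\le j'<j$, the position $j'$ is the partner under $s$ of some position $i'$ of $P$. It satisfies $|i-i'-d|\le1+4+1=6$. As $d\ge8$, we have $i'<i$, and so $i'\in K$ by induction. A period edge joins $i'$ and $i$, and thus $i\in K$.

This proves Lemma 5.4, and with it Lemma 5.2. ∎

## 6 Algorithmic Summary & Adaptation to Counting Swaps

The complete algorithm splits the shifts into $O(n/m)$ instances. For each instance it spends $O(m)$ time to either find the occurrences or compute a naming (Lemma 5.2). In the latter case it applies Lemma 4.3 to the named strings, which have length $O(m)$, and reports the occurrences that belong to the instance's candidate set. This yields our main result.

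**Theorem 6.1.** *Let $P$ and $T$ be strings of lengths $m\le n$ over a general unordered alphabet, and let no symbol appear more than $f$ times in $P$. Swap matching reduces deterministically in $O(n)$ time to Boolean convolutions of total length $O(n)$, each of length at most $f$. In particular, it can be solved deterministically in $O(n\lg 2f)\subseteq O(n\lg 2m)$ time.*

For the converse, a convolution of length $k$ is a correlation with $\ell=3k-2$. Lemma 3.3 turns it into a binary swap matching problem with $m=3k$ and $n\le9k$. Together, the two reductions give the equivalence.

**Theorem 6.2.** *Let $\beta\ge1$ be a non-decreasing function with $\beta(3k)=O(\beta(k))$. The following statements about deterministic algorithms are equivalent.*

1. *Boolean convolution of length $k$ takes $O(k\beta(k))$ time.*
2. *Swap matching over the binary alphabet takes $O(n\beta(m))$ time.*
3. *Swap matching over general unordered alphabets takes $O(n\beta(m))$ time.*

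The algorithm can also report the number of swaps in each reduced alignment. For a shift that is tested directly, this is half the number of mismatches between $P$ and $T[s..s+m)$. Otherwise, note that $\pi_s$ remains a reduced alignment after naming, so we may work on the named strings.

As in [1], we sum over the symbols. Let $s$ be an occurrence, and let $(c,s)$ be the fit by which $a$ accepts it. This fit is unique, because $T[s..s+m)$ contains $a$ exactly $|X_a|$ times. By Lemma 3.2, position $X_a[j]$ is fixed iff $E_j=0$. Since $|E_j|\le1$, this holds iff $E_j\equiv0\pmod3$.

For $u,r\in[0,3)$, we correlate the indicator vectors of $X_a[j]\equiv u$ and $Y_a[i]\equiv u+r\pmod 3$ over the integers. Summing the entries at offset $c$ over $u$, with $r\equiv s\pmod 3$, counts the fixed positions of $a$. If $F$ is the total over all symbols, the alignment has $(m-F)/2$ swaps. The nine correlations for $a$ take $O(|Y_a|\lg 2f)$ time.

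**Theorem 6.3.** *Over a general unordered alphabet, all occurrences and their numbers of swaps can be computed deterministically in $O(n\lg 2f)$ time.*

## 7 Conclusions & Future Work

Swap matching has the same time complexity as Boolean convolution, regardless of the size of the alphabet and of whether it is ordered. The resulting $O(n\lg m)$ bound is optimal unless Boolean convolution can be computed faster. We prove no unconditional superlinear lower bound.

Progress on convolution transfers directly. For example, a recent preprint [16] computes the discrete Fourier transform of length $k$ with $O(k(\lg k)^{1-10^{-13}})$ operations of exact complex arithmetic. If that model is equipped with word operations and a zero test, Theorem 6.1 gives $O(n(\lg 2m)^{1-10^{-13}})$ operations for swap matching. We make no such claim for the word RAM.

A natural generalization allows each symbol to move by up to $\delta$ positions, and it would be interesting to determine the best dependence on $\delta$. We also do not know whether a naming can be maintained in constant amortized time when the text arrives online.
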